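# On the distributions for which the sample Gini coefficient is unbiased

Claude

*Autonomous unpublished manuscript*

The sample Gini coefficient was recently found to be exactly unbiased, at every sample size, when the population is gamma. Whether this property characterizes the gamma family has remained open. We show that it does not: there are non-gamma populations, with log-concave and real-analytic densities, for which the estimator is unbiased at every sample size. They are log-periodic modulations of gamma densities with shape parameter slightly larger than 2. We also prove that the characterization does hold for laws whose density has a convergent expansion in real powers at the origin. Finally, we determine the sign and monotonicity of the bias for a large class of populations. In particular, the bias is negative at every sample size for the Pareto and lognormal laws.

*Keywords:* characterization of distributions; constant regression; exponential tilting; gamma distribution; Gini coefficient; Hopf bifurcation; self-normalized statistics

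## 1. Introduction

The Gini coefficient is the standard summary of inequality in economics and demography. Its usual estimator is a ratio of two dependent statistics, so that its finite-sample behavior is much less well understood than its asymptotics. Deltas [4] documented a substantial small-sample bias and proposed the adjustment by $n/(n-1)$ that is now in common use. Fontanari, Taleb and Cirillo [5] studied the downward bias that remains when the variance is infinite.

Baydil, de la Peña, Zou and Yao [1] discovered that the adjusted estimator has no bias at all under gamma sampling, whatever the sample size. Shih [14] derived this from the independence property in Lukacs's theorem [12]. The result has since been extended to many other indices; see [17]. A second line of work expresses the expectation of the estimator through the Laplace transform of the population [3, 16], following a method used for other self-normalized sums in [6]. It has been used to evaluate the bias numerically for Pareto and lognormal populations [3], and to treat Poisson and geometric populations [16].

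These results raise the question of whether the gamma laws are the only ones for which the estimator is unbiased at every sample size. Shih ([14], Remark 1) points out that such a converse does not follow from his argument, and that the single sample size $n=2$ is not enough. Vila and Saulo [16] characterize the gamma family by a stability property under exponential tilting, which is stronger than unbiasedness. Classical results suggest a positive answer. Independence of the sample mean and the sample Gini coefficient characterizes the gamma law among suitably regular densities [11]. For the squared coefficient of variation, constant regression on the sample mean is already sufficient [9]. As we shall see, unbiasedness at all sample sizes is precisely constant regression of the sample Gini coefficient on the sample mean.

Our main result is that the answer is nevertheless negative. We also give conditions under which it is positive, and we prove the downward bias observed in [3].

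The paper is organized as follows. Section 2 fixes the notation and reduces unbiasedness to a regression identity for two observations. The non-gamma populations are presented in Section 3.1. Section 3.2 gives a characterization of the gamma law, and Section 3.3 deals with the sign of the bias. In Section 4, the results are applied to common income distributions, and Section 5 lists what remains open. The proofs are collected in the Appendix.

## 2. Definitions and preliminary results

Throughout, $X_1,X_2,\ldots$ are independent, strictly positive random variables with a common non-degenerate law $\mu$ having finite mean, and $S_n=X_1+\cdots+X_n$. The population and sample Gini coefficients are

$$
G=\frac{\mathbb E|X_1-X_2|}{2\,\mathbb E X_1},\qquad 
\hat G_n=\frac{1}{(n-1)S_n}\sum_{1\le i<j\le n}|X_i-X_j|,\quad n\ge2. \tag{1}
$$

**Definition 2.1.** *The law $\mu$ is* Gini-unbiased *if $\mathbb E\hat G_n=G$ for every $n\ge 2$.*

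By [1], every gamma law is Gini-unbiased. If the shape parameter is $a$, its Gini coefficient is

$$
G_a=\frac{\int_0^1|2b-1|\,[b(1-b)]^{a-1}\,\mathrm db}{\int_0^1[b(1-b)]^{a-1}\,\mathrm db}=\frac{\Gamma(a+1/2)}{\sqrt\pi\,\Gamma(a+1)}. \tag{2}
$$

This is strictly decreasing in $a$, and $G_2=3/8$.

Let $L(u)=\mathbb E\,\mathrm e^{-uX_1}$, which decreases strictly from 1 to 0. For $u\ge0$, the tilted law $\mathrm e^{-ux}\mu(\mathrm dx)/L(u)$ has Gini coefficient

$$
G(u)=\frac{\mathbb E[\,|X_1-X_2|\,\mathrm e^{-uS_2}]}{\mathbb E[S_2\,\mathrm e^{-uS_2}]}. \tag{3}
$$

The function $G(\cdot)$ is continuous, takes values in $[0,1]$ and satisfies $G(0)=G$. The denominator in (3) equals $-2L(u)L'(u)$. Writing $1/S_n=\int_0^\infty \mathrm e^{-uS_n}\,\mathrm du$ and using Tonelli's theorem, one obtains

$$
\mathbb E\hat G_n=-\int_0^\infty G(u)\,nL(u)^{n-1}L'(u)\,\mathrm du=\mathbb E\,G(U_n), \tag{4}
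$$

where $\mathbb P[U_n>u]=L(u)^n$. This formula is due to [3, 16]. The interpretation of $u$ as a latent variable that removes the normalization is familiar from the theory of normalized random measures; see [7].

**Proposition 2.1.** *The following statements are equivalent:*

(i) *$\mu$ is Gini-unbiased;*

(ii) *$\mathbb E\hat G_n=G$ for all $n$ in some set $\mathcal N\subset\{2,3,\ldots\}$ with $\sum_{n\in\mathcal N}1/n=\infty$;*

(iii) *$G(u)=G$ for every $u\ge0$;*

(iv) *$\mathbb E[\,|X_1-X_2|\mid S_2]=G\,S_2$ almost surely;*

(v) *$\mathbb E[\hat G_n\mid S_n]=G$ almost surely, for every $n\ge2$.*

## 3. The bias of the sample Gini coefficient

### 3.1. Gini-unbiased laws that are not gamma

**Theorem 3.1.** *For every $\eta>0$, there exist $a\in(2,2+\eta)$, $\omega>0$ and a positive, non-constant, real-analytic, $2\pi$-periodic function $P$, with $\sup|P-1|<\eta$, having the following property. For every $\lambda>0$, the probability density*

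$$
f(x)\propto x^{a-1}\,\mathrm e^{-\lambda x}\,P(\omega\log x),\qquad x>0, \tag{5}
$$

*is log-concave and Gini-unbiased, and its Gini coefficient lies in $(3/8-\eta,\,3/8)$.*

A function of the form $cx^p\mathrm e^{qx}$ that is bounded away from 0 and $\infty$ on $(0,\infty)$ is constant. Hence (5) is not a gamma density. Proposition 2.1 then gives two further consequences.

**Corollary 3.1.** *Constant regression of $\hat G_n$ on the sample mean, even when it holds for all $n\ge2$, does not characterize the gamma law. Moreover, there is a natural exponential family on $(0,\infty)$, other than a gamma family, all of whose members have the same Gini coefficient.*

It may help to describe the mechanism behind Theorem 3.1. If a gamma density is multiplied by $1+\varepsilon\cos(s\log x)$, condition (iv) of Proposition 2.1 is preserved to first order in $\varepsilon$ exactly when

$$
m_a(s)=\int_0^1\bigl(|2b-1|-G_a\bigr)\,b^{a-1+\mathrm is}(1-b)^{a-1}\,\mathrm db \tag{6}
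$$

vanishes. For large $s$, the endpoint $b=1$ contributes a term of order $s^{-a}$ to (6). The corner of $|2b-1|$ at $b=1/2$ contributes an oscillating term of order $s^{-2}$. When $a$ is slightly larger than 2, the two can cancel.

We turn these first-order solutions into exact ones by a Lyapunov–Schmidt reduction, as in the Hopf bifurcation theorem [2], with $\log x$ in the role of time. The reduced equation is solved by Brouwer's theorem, which avoids differentiation with respect to the frequency. Log-periodic solutions generated by complex zeros of a transform have a long history in characterization problems, going back to Linnik; see [8].

### 3.2. A characterization under regularity at the origin

The densities (5) oscillate, relative to $x^{a-1}$, as $x\to0$. The next result shows that some irregularity at the origin is unavoidable. Nothing is assumed about $\mu$ away from the origin.

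**Theorem 3.2.** *Suppose that, for some $r>0$, the restriction of $\mu$ to $(0,r)$ has a density of the form*

$$
x^{a-1}\sum_{j\ge0}d_j\,x^{\rho_j}, \tag{7}
$$

*where $a>0$, $d_0>0$, $0=\rho_0<\rho_1<\cdots\to\infty$ and $\sum_j|d_j|r^{\rho_j}<\infty$. Then $\mu$ is Gini-unbiased if and only if it is a gamma law.*

### 3.3. Sign and monotonicity of the bias

Suppose now that $\mu$ has a density $f$ that is positive and continuously differentiable on an interval $(\ell,r)$, with $0\le \ell<r\le\infty$, and vanishes elsewhere. Its *elasticity* is

$$
e(x)=\frac{xf'(x)}{f(x)},\qquad \ell<x<r.
$$

The elasticity of a gamma density is affine. Curvature in either direction determines the sign of the bias.

**Theorem 3.3.** *Let $\mu$ be as above and suppose that it is not a gamma law. Then*

$$
G-\mathbb E\hat G_n=-\int_0^\infty L(u)^n\,G'(u)\,\mathrm du,\qquad n\ge2, \tag{8}
$$

*and the following hold.*

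(a) *If $r=\infty$ and $e$ is convex, then $G'<0$ on $(0,\infty)$. Consequently, $\mathbb E\hat G_n$ increases strictly to $G$, and the sequence $G-\mathbb E\hat G_n$ is completely monotone.*

(b) *If $\ell=0$ and $e$ is concave, then $G'>0$ on $(0,\infty)$. Consequently, $\mathbb E\hat G_n$ decreases strictly to $G$, and the sequence $\mathbb E\hat G_n-G$ is completely monotone.*

## 4. Applications

In this section, scale parameters are omitted where convenient, and the remaining parameters are restricted so that the mean is finite.

### 4.1. Populations with a bias of known sign

The elasticities of several standard models are as follows.

| Law | Density, up to a constant | Elasticity |
|---|---|---|
| Pareto | $x^{-\alpha-1}$, $x>1$ | $-\alpha-1$ |
| Lomax | $(1+x)^{-\alpha-1}$ | $-(\alpha+1)x/(1+x)$ |
| Lognormal | $x^{-1}\exp\{-(\log x)^2/(2\sigma^2)\}$ | $-1-\sigma^{-2}\log x$ |
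| Generalized inverse Gaussian | $x^{p-1}\mathrm e^{-\alpha x-\beta/x}$, $\alpha\ge0$, $\beta>0$ | $p-1-\alpha x+\beta/x$ |
| Generalized gamma | $x^{p-1}\exp(-x^\kappa)$, $\kappa>0$ | $p-1-\kappa x^\kappa$ |
| Beta | $x^{p-1}(1-x)^{q-1}$, $x<1$ | $p-1-(q-1)x/(1-x)$ |

Theorem 3.3 therefore yields the following.

**Proposition 4.1.** *For the Pareto, Lomax, lognormal and generalized inverse Gaussian laws, and for generalized gamma laws with $\kappa<1$,*

$$
\mathbb E\hat G_2<\mathbb E\hat G_3<\cdots<G.
$$

*All of these inequalities are reversed for generalized gamma laws with $\kappa>1$ and for beta laws with $q\ge1$.*

Thus, for Pareto and lognormal incomes, the adjustment of [4] never removes the downward bias. Of two samples from the same population, the smaller one shows less inequality on average. For Weibull populations, the bias changes sign at the exponential law, simultaneously for all $n$.

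### 4.2. Generalized beta laws and gamma mixtures

Some important models have an elasticity that is neither convex nor concave. Examples are found among the generalized beta laws of the second kind, whose densities are proportional to $x^{\kappa p-1}(1+x^\kappa)^{-p-q}$ with $\kappa,p,q>0$. This family includes the Dagum and Singh–Maddala laws. These densities have an expansion of the form (7), and so do finite mixtures of gamma densities. Theorem 3.2 therefore applies.

**Proposition 4.2.** *No generalized beta law of the second kind is Gini-unbiased. A finite mixture of gamma laws, with arbitrary shapes and rates, is Gini-unbiased only if it is itself a gamma law.*

By Proposition 2.1, in the biased cases the sample sizes at which the bias happens to vanish have summable reciprocals. Exact formulae for the bias under gamma mixtures can be found in [15].

## 5. Concluding remarks

Theorem 3.1 answers the characterization question, but we have not described all Gini-unbiased laws. Our examples are not given in closed form, and their Gini coefficients accumulate at $3/8$ from below. We do not know whether a non-gamma example exists with $G\ge3/8$, or for every $G<3/8$.

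The construction depends on the corner of the kernel $|x-y|$. For the smooth kernel $(x-y)^2$, the corresponding regression identity does characterize the gamma law [9]. It would be of interest to know which of the indices considered in [17] behave in each way. An analogous rigidity question, for the median in a natural exponential family, is studied in [10].

## Appendix

**Proof of Proposition 2.1.** Clearly, (v) implies (i) and (i) implies (ii).

Assume (ii). The substitution $t=L(u)$ in (4) gives

$$
\int_0^1t^{n-1}\,[G(L^{-1}(t))-G]\,\mathrm dt=0,\qquad n\in\mathcal N.
$$

By Müntz's theorem, the powers $t^{n-1}$, $n\in\mathcal N$, span a dense subspace of $L^2(0,1)$ when $\sum_{n\in\mathcal N}1/n=\infty$. The bracket is bounded and continuous, so it vanishes. This is (iii).

By (3), statement (iii) says that $\mathbb E[(|X_1-X_2|-GS_2)\mathrm e^{-uS_2}]=0$ for all $u\ge0$. Uniqueness of Laplace transforms of finite signed measures gives (iv).

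Finally, assume (iv). Since $S_n-S_2$ is independent of $(X_1,X_2)$,

$$
\mathbb E[\,|X_1-X_2|\mid S_n]=G\,\mathbb E[S_2\mid S_n]=2GS_n/n.
$$

Summing over the $\binom n2$ pairs in (1) gives (v). $\square$

The proof of Theorem 3.1 requires three lemmas. For real $s$ and $t$, set

$$
\begin{aligned}
A_a(s,t)&=\int_0^1|2b-1|\,b^{a-1+\mathrm is}(1-b)^{a-1+\mathrm it}\,\mathrm db,\\
B_a(s,t)&=\int_0^1b^{a-1+\mathrm is}(1-b)^{a-1+\mathrm it}\,\mathrm db.
\end{aligned}
$$

Both functions are jointly continuous in $(a,s,t)$ and symmetric in $(s,t)$. Both are conjugated when $(s,t)$ is replaced by $(-s,-t)$. Note that $G_a=A_a(0,0)/B_a(0,0)$ and $m_a(s)=A_a(s,0)-G_aB_a(s,0)$.

**Lemma A.1.** *There is an absolute constant $C$ such that, for $2<a\le3$ and all real $s,t$,*

$$
|A_a(s,t)|+|B_a(s,t)|\le\frac{C}{a-2}\,\frac{(1+|t|)^2}{(1+|s|)^2}.
$$

**Proof.** After the substitution $b=\mathrm e^{-v}$, either integral equals $\int_0^\infty \mathrm e^{-\mathrm isv}H(v)\,\mathrm dv$, where

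$$
H(v)=\chi(\mathrm e^{-v})\,\mathrm e^{-av}(1-\mathrm e^{-v})^{a-1+\mathrm it}
$$

and $\chi(b)$ is $|2b-1|$ or 1. The function $H$ is continuous, and $H(0)=H'(0)=0$ because $a>2$. Its derivative is absolutely continuous, except for a possible jump at $v=\log2$ whose size is bounded by an absolute constant. Away from that point,

$$
|H''(v)|\le C(1+|t|)^2\,\mathrm e^{-av}(1-\mathrm e^{-v})^{a-3}.
$$

The integral of $\mathrm e^{-av}(1-\mathrm e^{-v})^{a-3}$ over $(0,\infty)$ is at most $1/(a-2)$. Two integrations by parts prove the claim for $|s|\ge1$. For $|s|<1$, it suffices to note that both integrals have modulus at most 1. $\square$

For $s>0$, define

$$
N_a(s)=-4^{a-1}s^2\,2^{\mathrm is}\,m_a(s),\qquad q(a)=4^{a-1}(1-G_a)\Gamma(a).
$$

The function $q$ is smooth and positive, and $q(2)=5/2$.

**Lemma A.2.** *Write $a=2+\delta$. Uniformly in $\delta\in[0,1]$, as $s\to\infty$,*

$$
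N_a(s)=1+q(a)\,s^{-\delta}\,\mathrm e^{\mathrm i(s\log2-\pi\delta/2)}+O(1/s). \tag{9}
$$

**Proof.** Since $|2b-1|=(2b-1)+2(1-2b)_+$, we have $m_a(s)=I_1+I_2$, where

$$
\begin{aligned}
I_1&=\frac{\Gamma(a)\Gamma(a+\mathrm is)}{\Gamma(2a+\mathrm is)}\Bigl(\frac{\mathrm is}{2a+\mathrm is}-G_a\Bigr),\\
I_2&=2\int_0^{1/2}(1-2b)\,b^{a-1+\mathrm is}(1-b)^{a-1}\,\mathrm db.
\end{aligned}
$$

Stirling's formula gives $\Gamma(a+\mathrm is)/\Gamma(2a+\mathrm is)=(\mathrm is)^{-a}(1+O(1/s))$, uniformly in $a\in[2,3]$; see [13], Section 5.11. Since $(\mathrm is)^{-a}=-s^{-2-\delta}\mathrm e^{-\mathrm i\pi\delta/2}$,

$$
I_1=-(1-G_a)\Gamma(a)\,s^{-2-\delta}\mathrm e^{-\mathrm i\pi\delta/2}+O(s^{-3}).
$$

In $I_2$, put $b=\mathrm e^{-v}/2$. Then

$$
I_2=4^{1-a}2^{-\mathrm is}\int_0^\infty \mathrm e^{-\mathrm isv}\varphi(v)\,\mathrm dv,\qquad \varphi(v)=(1-\mathrm e^{-v})(2-\mathrm e^{-v})^{a-1}\mathrm e^{-av}.
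$$

Here, $\varphi(0)=0$ and $\varphi'(0)=1$. Moreover, $\varphi$ and its first three derivatives are $O(\mathrm e^{-2v})$, uniformly in $a\in[2,3]$. Three integrations by parts give

$$
I_2=-4^{1-a}2^{-\mathrm is}s^{-2}+O(s^{-3}).
$$

Adding the two expansions yields (9). $\square$

The next lemma provides a disc of parameters on which $m_a(\omega)$ behaves like a function with a simple zero, while $m_a$ does not vanish at any higher multiple of $\omega$.

**Lemma A.3.** *For all sufficiently large integers $k$, there is a continuous map $z\mapsto(a(z),\omega(z))\in(2,3)\times[1,\infty)$, defined on the disc $D_k=\{z\in\mathbb C:|z|\le k^{-1/2}\}$, with the following properties:*

(i) *$(a(z)-2)\log k\to\log(5/2)$ as $k\to\infty$, uniformly on $D_k$;*

(ii) *$|N_{a(z)}(\omega(z))+z|\le\frac12k^{-1/2}$ on $D_k$;*

(iii) *there is $\kappa_k>0$ such that $|m_{a(z)}(n\omega(z))|\ge\kappa_k n^{-2}$ for all $z\in D_k$ and all integers $n$ with $|n|\ge2$.*

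**Proof.** Write $z=x+\mathrm iy$. We define $\delta=a-2$ and $\omega$ by

$$
\omega\log2=(2k+1)\pi+y+\frac{\pi\delta}{2},\qquad \log q(2+\delta)-\delta\log\omega=x. \tag{10}
$$

Substitute the first equation into the second, and regard the left-hand side of the second as a function of $\delta\in[0,1]$. Its derivative is at most $\max_{[2,3]}|q'/q|-\log\omega$, which is negative for large $k$. The function equals $\log(5/2)>x$ at $\delta=0$, and it is smaller than $x$ at $\delta=1$ when $k$ is large. Hence, (10) has a unique solution with $\delta\in(0,1)$, and this solution is continuous in $z$.

We have $\omega\asymp k$, and $\delta\log\omega=\log q(2+\delta)-x$ is bounded. Thus, $\delta\to0$ uniformly, and (i) follows.

By (10),

$$
q(a)\,\omega^{-\delta}\,\mathrm e^{\mathrm i(\omega\log2-\pi\delta/2)}=-\mathrm e^{z}.
$$

Lemma A.2 then gives $N_a(\omega)=1-\mathrm e^z+O(1/k)=-z+O(1/k)$, which proves (ii).

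For $n\ge2$, the same lemma gives

$$
|N_a(n\omega)|\ge1-\mathrm e^xn^{-\delta}-C/k\ge1-\exp\bigl(k^{-1/2}-\delta\log2\bigr)-C/k,
$$

with $C$ absolute. By (i), the right-hand side is at least $c/\log k$ for some $c>0$ and all large $k$. Since $|m_a(n\omega)|=4^{1-a}(n\omega)^{-2}|N_a(n\omega)|$ and $|m_a(-s)|=|m_a(s)|$, statement (iii) follows. $\square$

**Proof of Theorem 3.1.** Fix $k$ so large that Lemma A.3 applies and that, on $D_k$, we have $a(z)<2+\eta$ and $G_{a(z)}>3/8-\eta$. Throughout the proof, $(a,\omega)=(a(z),\omega(z))$. Constants may depend on $k$, but not on $z\in D_k$. By compactness, $a-2$ is bounded away from zero and $\omega$ is bounded.

*Step 1: The equations for the Fourier coefficients.* Let $w_n=(1+|n|)^2\mathrm e^{|n|}$. Denote by $\mathscr W$ the real Banach space of complex sequences $c=(c_n)_{n\in\mathbb Z}$ such that

$$
c_0=0,\qquad c_{-n}=\overline{c_n},\qquad \|c\|=\sum_nw_n|c_n|<\infty.
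$$

To $c\in\mathscr W$, we associate the real function $P(\theta)=1+\sum_nc_n\mathrm e^{\mathrm in\theta}$. It extends analytically to the strip $|\operatorname{Im}\theta|<1$. On the real line, $|P-1|$, $|P'|$ and $|P''|$ are bounded by $\|c\|$.

Suppose that $\|c\|<1$ and let $f$ be given by (5). The joint density of $(S_2,X_1/S_2)$ at $(s,b)$ is proportional to

$$
s^{2a-1}\mathrm e^{-\lambda s}\,[b(1-b)]^{a-1}\,P(\theta+\omega\log b)\,P(\theta+\omega\log(1-b)),\qquad\theta=\omega\log s.
$$

Suppose that, for some real number $g$ and all $\theta$,

$$
\int_0^1(|2b-1|-g)\,[b(1-b)]^{a-1}\,P(\theta+\omega\log b)\,P(\theta+\omega\log(1-b))\,\mathrm db=0. \tag{11}
$$

Then $\mathbb E[\,|X_1-X_2|\mid S_2]=gS_2$. Taking expectations shows that $g=G$, and $f$ is Gini-unbiased by Proposition 2.1.

Define

$$
\alpha_n(c)=\sum_{j+l=n}c_jc_l\,A_a(j\omega,l\omega),\qquad \beta_n(c)=\sum_{j+l=n}c_jc_l\,B_a(j\omega,l\omega).
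$$

The Fourier series of $P$ converges absolutely, so (11) may be expanded term by term. Its constant Fourier coefficient vanishes if we take

$$
g=g(c)=\frac{A_a(0,0)+\alpha_0(c)}{B_a(0,0)+\beta_0(c)}. \tag{12}
$$

This number is real. It is well defined for small $\|c\|$, and $g(0)=G_a$. With this choice of $g$, the remaining Fourier coefficients vanish if and only if

$$
2m_a(n\omega)\,c_n+R_n(c)=0,\qquad n\ne0, \tag{13}
$$

where

$$
R_n(c)=\alpha_n(c)-g(c)\beta_n(c)-2\,(g(c)-G_a)\,B_a(n\omega,0)\,c_n.
$$

Note that $R_{-n}=\overline{R_n}$. It remains to find a small non-zero solution of (13), for some $z\in D_k$.

*Step 2: Estimates of the nonlinear terms.* If $|j|\ge|l|$, then $1+|j+l|\le2(1+|j|)$. Lemma A.1 therefore gives

$$
(1+|j+l|)^2\,w_{j+l}\,\bigl(|A_a(j\omega,l\omega)|+|B_a(j\omega,l\omega)|\bigr)\le Cw_jw_l. \tag{14}
$$

By symmetry, (14) holds for all integers $j$ and $l$. Set

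$$
\|R\|_*=\sum_n(1+|n|)^2w_n|R_n|.
$$

By (14), $\alpha$ and $\beta$ are bounded quadratic maps from $\mathscr W$ to sequences with the norm $\|\cdot\|_*$. The case $l=0$ of (14) shows that $c\mapsto(B_a(n\omega,0)c_n)_n$ is a bounded linear map between the same spaces.

Now let $\rho$ be sufficiently small and let $\|c\|,\|c'\|\le\rho$. From (12),

$$
|g(c)-G_a|\le C\rho^2,\qquad |g(c)-g(c')|\le C\rho\,\|c-c'\|. \tag{15}
$$

Combining these bounds, we obtain

$$
\|R(c)\|_*\le C\rho^2,\qquad \|R(c)-R(c')\|_*\le C\rho\,\|c-c'\|. \tag{16}
$$

*Step 3: The equations with $|n|\ge2$.* For $\varepsilon>0$, define $T_z(c)\in\mathscr W$ by

$$
T_z(c)_0=0,\qquad T_z(c)_{\pm1}=\varepsilon,\qquad T_z(c)_n=-\frac{R_n(c)}{2m_a(n\omega)}\quad\text{for }|n|\ge2.
$$

Take $\rho=4w_1\varepsilon$. By (16) and Lemma A.3(iii), for $\|c\|,\|c'\|\le\rho$,

$$
\|T_z(c)\|\le2w_1\varepsilon+C\rho^2,\qquad \|T_z(c)-T_z(c')\|\le C\rho\,\|c-c'\|.
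$$

For all sufficiently small $\varepsilon$, uniformly in $z$, the map $T_z$ therefore sends the closed ball of radius $\rho$ into itself and has Lipschitz constant at most $1/2$ there. Its fixed point $c(z)$ satisfies $c_{\pm1}(z)=\varepsilon$ and solves (13) for $|n|\ge2$.

We next check that $c(z)$ is continuous in $z$. For fixed $c$, each coordinate of $T_z(c)$ is continuous in $z$. Moreover, for $|n|\ge2$, the bound (14) gives

$$
w_n|T_z(c)_n|\le C\sum_{j+l=n}w_jw_l|c_j||c_l|+Cw_n|c_n|.
$$

The right-hand side is summable in $n$ and does not depend on $z$. By dominated convergence, $z\mapsto T_z(c)$ is continuous in $\mathscr W$. Since

$$
\|c(z)-c(z')\|\le2\,\|T_z(c(z'))-T_{z'}(c(z'))\|,
$$

the fixed point is continuous. Together with (16), this shows that $z\mapsto R_1(c(z))$ is continuous.

*Step 4: The equations with $n=\pm1$.* These two equations are conjugate to each other. Multiplying the one with $n=1$ by $-4^{a-1}\omega^22^{\mathrm i\omega}/(2\varepsilon)$, we may write it as

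$$
N_a(\omega)+\Lambda(z)=0,\qquad \Lambda(z)=-\frac{4^{a-1}\omega^2\,2^{\mathrm i\omega}}{2\varepsilon}\,R_1(c(z)). \tag{17}
$$

The function $\Lambda$ is continuous, and $|\Lambda|\le C\varepsilon$ by (16). Choose $\varepsilon$ so small that $C\varepsilon\le\frac12k^{-1/2}$. By Lemma A.3(ii), the continuous map

$$
z\mapsto z+N_{a(z)}(\omega(z))+\Lambda(z)
$$

sends $D_k$ into itself. By Brouwer's theorem, it has a fixed point, and this point solves (17). Thus, all of the equations (13) hold, and the density (5) is Gini-unbiased for every $\lambda>0$.

*Step 5: The remaining properties.* The function $P$ is not constant, because $c_1=\varepsilon>0$. Since $\|c\|\le4w_1\varepsilon$, it is positive and within $\eta$ of 1 when $\varepsilon$ is small.

As $z$ ranges over $D_k$, the value $G_a$ stays in a compact subset of $(3/8-\eta,3/8)$. By (15), $G=g(c)$ lies in this open interval for small $\varepsilon$. Finally, with the derivatives of $\log P$ evaluated at $\omega\log x$,

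$$
x^2(\log f)''(x)=-(a-1)+\omega^2(\log P)''-\omega(\log P)'=-(a-1)+O(\varepsilon),
$$

uniformly in $x>0$. Hence, $f$ is log-concave for small $\varepsilon$. $\square$

**Proof of Theorem 3.2.** Gamma laws satisfy Proposition 2.1(iv), since $X_1/S_2$ is then independent of $S_2$. Conversely, suppose that $\mu$ is Gini-unbiased.

Say that a measure $\nu$ on $(0,\infty)$, finite on bounded sets, has property (R) if the image of

$$
\bigl(|x-y|-G(x+y)\bigr)\,\nu(\mathrm dx)\,\nu(\mathrm dy)
$$

under the map $(x,y)\mapsto x+y$ is zero. By Proposition 2.1, $\mu$ has this property. Hence, so does

$$
\nu(\mathrm dx)=d_0^{-1}\mathrm e^{\lambda x}\mu(\mathrm dx)
$$

for every real $\lambda$. On $(0,r)$, the density of $\nu$ is $x^{a-1}h(x)$, where $h$ is again an absolutely convergent series as in (7), now with $h(0)=1$. Choose $\lambda$ so that the coefficient of $x^1$ in $h$ vanishes.

We first show that $h\equiv1$. Property (R) and continuity give

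$$
\int_0^1(|2b-1|-G)\,[b(1-b)]^{a-1}\,h(sb)\,h(s(1-b))\,\mathrm db=0,\qquad0<s<r. \tag{18}
$$

Letting $s\to0$ shows that $G=G_a$. If $h\not\equiv1$, then $h(x)=1+dx^\rho+o(x^\rho)$ as $x\to0$, for some $d\neq0$ and some $\rho>0$ with $\rho\ne1$. The term of order $s^\rho$ in (18) then gives

$$
\operatorname{Cov}\bigl(|2V-1|,\;V^\rho+(1-V)^\rho\bigr)=0,
$$

where $V$ has the beta distribution with parameters $(a,a)$. However, $V^\rho+(1-V)^\rho$ is a strictly monotone function of $|2V-1|$. This is a contradiction.

Thus, $\nu$ agrees on $(0,r)$ with $\nu_0(\mathrm dx)=x^{a-1}\mathrm dx$, which also has property (R). We now show that agreement on $(0,r)$ implies agreement on $(0,2r)$. The signed measure $\zeta=\nu-\nu_0$ is carried by $[r,\infty)$, so $\zeta\otimes\zeta$ does not charge the set $\{x+y<2r\}$. On this set, $x\ge r$ implies $y<x$. Subtracting the identities (R) for $\nu$ and $\nu_0$ therefore gives

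$$
\int_{[r,s)}\bigl[(1-G)s-2(s-x)\bigr](s-x)^{a-1}\,\zeta(\mathrm dx)=0\quad\text{for almost every }s\in(r,2r).
$$

The function $Y(s)=\int_{[r,s)}(s-x)^a\zeta(\mathrm dx)$ is absolutely continuous and satisfies $Y(r)=0$. The last display says that

$$
(1-G)\,s\,Y'(s)=2a\,Y(s)
$$

almost everywhere. Since $G<1$, it follows that $Y=0$ on $[r,2r]$.

Take an integer $j>a$ and convolve $Y$ with $s_+^{j-a-1}$. This gives $\int_{[r,s)}(s-x)^j\zeta(\mathrm dx)=0$ for $s<2r$. Differentiating $j+1$ times in the sense of distributions, we find that $\zeta=0$ on $[r,2r)$.

By iteration, $\nu=\nu_0$ on $(0,\infty)$, that is, $\mu(\mathrm dx)=d_0x^{a-1}\mathrm e^{-\lambda x}\mathrm dx$. Since $\mu$ is a probability measure, $\lambda>0$ and $\mu$ is a gamma law. $\square$

**Proof of Theorem 3.3.** Let $W=|X_1-X_2|/S_2$. The joint density of $(S_2,W)$ is

$$
p(s,w)=s\,f\Bigl(\frac{s(1+w)}2\Bigr)f\Bigl(\frac{s(1-w)}2\Bigr),\qquad s>0,\ 0<w<1.
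$$

Wherever it is positive,

$$
s\,\frac{\partial}{\partial s}\log p(s,w)=1+e\Bigl(\frac{s(1+w)}2\Bigr)+e\Bigl(\frac{s(1-w)}2\Bigr). \tag{19}
$$

Consider case (a). The right-hand side of (19) is non-decreasing in $w$, by convexity. The set on which $p(s,\cdot)$ is positive is the interval $(0,1-2\ell/s)$, which is non-decreasing in $s$. Let $2\ell<s<s'$. Integrating (19) from $s$ to $s'$ shows that $p(s',w)/p(s,w)$ is non-decreasing in $w$ on the smaller interval. On the rest of the larger interval, the ratio equals $+\infty$. Hence, the conditional law of $W$ given $S_2=s$ is non-decreasing in $s$ in the likelihood ratio order, and thus in the usual stochastic order.

In case (b), the right-hand side of (19) is non-increasing in $w$. The relevant interval is now $(0,\min\{1,2r/s-1\})$, which is non-increasing in $s$. The same argument shows that the conditional law is stochastically non-increasing in $s$.

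In both cases, $\gamma(s)=\mathbb E[W\mid S_2=s]$ is monotone. Suppose that it is almost surely constant. Stochastically ordered laws with equal means coincide, so $W$ is independent of $S_2$. By exchangeability, $X_1/S_2$ is then independent of $S_2$. Lukacs's theorem [12] states that non-degenerate, positive, independent random variables with this property are gamma distributed. This case has been excluded, so $\gamma(S_2)$ is not almost surely constant.

For $u>0$, let $Z_u$ have law proportional to $s\,\mathrm e^{-us}\,\mathbb P[S_2\in\mathrm ds]$. By (3), $G(u)=\mathbb E\gamma(Z_u)$. Differentiation gives

$$
G'(u)=-\operatorname{Cov}(\gamma(Z_u),Z_u).
$$

This is strictly negative in case (a) and strictly positive in case (b).

In general, the same formula shows that $G'$ is continuous on $(0,\infty)$. Integrating (4) by parts, and using $L(0)=1$, $L(\infty)=0$ and the boundedness and continuity of $G(\cdot)$, we obtain (8), with the integral understood as an improper one. In cases (a) and (b), $G'$ has constant sign and is integrable. Since $0<L(u)<1$ for $u>0$, strict monotonicity in $n$ and convergence to $G$ follow. Finally, if $\Delta$ denotes the forward difference in $n$, then

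$$
(-1)^j\Delta^j\,(G-\mathbb E\hat G_n)=-\int_0^\infty L(u)^n(1-L(u))^j\,G'(u)\,\mathrm du,\qquad j\ge0,
$$

which proves complete monotonicity. $\square$
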